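\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\setlist[enumerate,1]{label=(\alph*)}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{pa}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{assumption}{Assumption}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\simc}{\mathrm{sc}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
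\newcommand{\cC}{\mathcal{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Root Data, Semidirect Products, and Smooth Regular Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20G07, 20C33}
\keywords{Reductive groups, root data, semidirect products, Steinberg endomorphisms}

\begin{document}

\begin{abstract}
We give a short proof of Taylor's parameterisation of the isomorphism classes of root data by double cosets. Once the derived datum is split off, an isomorphism becomes a triangular matrix, and the parameterisation amounts to sorting homomorphisms by their kernel and image. We also evaluate the double cosets by means of a determinant.

The same splitting, carried out on groups, proves Taylor's versions of Asai's three reduction techniques for Steinberg endomorphisms. In each case the required group is an explicit semidirect product.
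\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
Fix an algebraically closed field $\KK$ of characteristic $p\geqslant 0$. Chevalley showed that connected reductive groups over $\KK$ are classified by root data. The semisimple root data are listed by a root system and a subgroup of its fundamental group, so what remains is the following.
\end{pa}

\begin{prob}\label{prob}
List, up to isomorphism, the root data with a given derived datum and a radical of given rank.
\end{prob}

\begin{pa}
This was solved by Taylor \cite[\S5]{Tay}. He attaches to a root datum a finite abelian group $A$, along which the derived datum and the radical are glued. His main classification theorem says that the possible gluings correspond to certain double cosets in $\Aut(A)$. The proof sets up central products of root data, shows that every root datum is such a product, recovers the factors from the product, and decomposes morphisms between products. Our first aim is to prove the same statement, Theorem~\ref{thm:main} below, without this theory.
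\end{pa}

\begin{pa}
The idea is easiest to describe for a group $\bG$ over $\mathbb{C}$. The central torus need not be a complement to $\bG_{\der}$, but some other torus is, so $\bG=\bG_{\der}\rtimes\mathbb{G}_m^n$. The action of $\mathbb{G}_m^n$ is given by $n$ coweights, and moving the complement changes these by arbitrary cocharacters. What is left is an $n$-tuple in the centre of $\bG_{\der}$, taken up to $\GL_n(\ZZ)$ and automorphisms of $\bG_{\der}$.

For root data this is Proposition~\ref{prop:normal}. Its proof consists of splitting a surjection of lattices and writing down a triangular matrix. Taylor's theorem then follows from the first isomorphism theorem and the elementary divisor theorem. Central products appear only so that we can check, with one formula, that our bijection is his.
\end{pa}

\begin{pa}
One can also say how many double cosets there are. Taylor showed that there is only one when $n$ exceeds the minimal number of generators of $A$. In the remaining case we identify them with an explicit quotient of $(\ZZ/d\ZZ)^{\times}$, where $d$ is the smallest invariant factor of $A$; see Corollary~\ref{cor:count}.
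\end{pa}

\begin{rem}
The splitting itself is known. For compact Lie groups it is the Borel--Scheerer--Hofmann theorem, which Hofmann and Morris use to describe compact connected Lie groups \cite[Chapter~6]{HM}. Proposition~\ref{prop:normal} may be seen as a counterpart of that description for root data. For algebraic groups the splitting is in the proof of \cite[Theorem~1]{Pop}, and Lemma~\ref{lem:split} is the same argument in slightly greater generality. Lemma~\ref{lem:nielsen}, which is used only for counting, is also known \cite{DG,MW}.
\end{rem}

\subsection*{Asai's Reduction Techniques}

\begin{pa}\label{pa:defs}
Our second aim is to reprove the other structural results of \cite{Tay}, which extend three reductions of Asai \cite{Asa} to Steinberg endomorphisms. In the following definitions all groups are connected reductive. A \emph{derived embedding} is a closed embedding $\bG\to\bG'$ that maps $\bG_{\der}$ onto $\bG'_{\der}$. It is a \emph{smooth regular embedding} if, moreover, the scheme-theoretic centre of $\bG'$ is smooth and connected.

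A \emph{smooth covering} is a surjective central homomorphism $\widetilde{\bG}\to\bG$ whose kernel is a torus, such that $\widetilde{\bG}_{\der}$ is simply connected and the centre of $\widetilde{\bG}$ is connected, resp.\ smooth, whenever that of $\bG$ is. Here \emph{central} means that the kernel is central and that root subgroups are mapped isomorphically onto root subgroups; see \cite[22.4]{Bor}.

If $\KK=\overline{\mathbb{F}}_p$ then a \emph{Steinberg endomorphism} is an endomorphism of which some power is a Frobenius endomorphism. When $\bG$ comes with a Steinberg, resp.\ Frobenius, endomorphism $F$, the other group in each definition must carry one too, and the map must intertwine them. The next two theorems hold both with and without $F$.
\end{pa}

\begin{thm}[Taylor]\label{thm:square}
Let $\sigma_1\colon\bG\to\bG_1$ and $\sigma_2\colon\bG\to\bG_2$ be derived embeddings. If $F$ is present, assume $\bG\neq\{1\}$. Then there are smooth regular embeddings $\sigma_i'\colon\bG_i\to\bG'$ into a common group such that $\sigma_1'\circ\sigma_1=\sigma_2'\circ\sigma_2$.
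\end{thm}

\begin{thm}[Taylor]\label{thm:cover}
Every connected reductive group has a smooth covering.
\end{thm}

\begin{lem}[Taylor]\label{lem:cyclic}
Suppose the Steinberg endomorphism $F$ permutes the factors of $\bG=\bG_1\times\cdots\times\bG_n$ cyclically. Then there are groups $\bG_i'$ and embeddings $\sigma_i\colon\bG_i\to\bG_i'$ whose product $\sigma\colon\bG\to\bG'=\bG_1'\times\cdots\times\bG_n'$ is a smooth regular embedding, for a Steinberg endomorphism $F'$ permuting the $\bG_i'$ in the same way. In particular $\sigma$ commutes with the projections onto the first factors. Moreover, $\sigma_1$ is a smooth regular embedding with respect to $F^n$ and $F'^n$.
\end{lem}

\begin{pa}
The assumption $\bG\neq\{1\}$ is not stated in \cite{Tay}, but some such assumption is needed; see Remark~\ref{rem:trivial}. Taylor constructs the groups from their root data and obtains the maps from the isogeny theorem, using pinnings to make the square in Theorem~\ref{thm:square} commute. In our proof of that theorem the maps are inclusions, so the square commutes by construction. We write $\bG_i=\bG\rtimes\bS_i$ and form $\bG\rtimes(\bS_1\times\bS_2)$. The point is that the tori $\bS_i$ need not be stable under the Steinberg endomorphisms.
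\end{pa}

\begin{rem}
Without the smoothness condition, and for Frobenius endomorphisms, Theorem~\ref{thm:square} is familiar; see \cite[\S7]{Lus} and \cite[1.1.4]{Eng}. The group $\bG\rtimes\bT_{\ad}$ used below is another model of the smooth regular embedding of Martin \cite[Theorem~4.5]{Mar} and Taylor, which derives from \cite[1.21]{DL}. The group $\bG_{\simc}\rtimes\bT$ is a standard by-product of the crossed module $\bG_{\simc}\to\bG$. We claim no novelty for either group. Taylor applies the three reductions to unipotent supports; that application uses only their statements, and we do not revisit it.
\end{rem}

\subsection*{Outline of the Paper}

\begin{pa}
Section~\ref{sec:data} gives the normal form for root data and Section~\ref{sec:class} deduces the classification. These two sections involve only lattices. Section~\ref{sec:semi} treats semidirect products of groups, and Section~\ref{sec:asai} contains the proofs of the three reductions. No result of \cite{Tay} is used.
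\end{pa}

\section{Root Data}\label{sec:data}

\begin{pa}
A \emph{lattice} is a free $\ZZ$-module $L$ of finite rank. We write $\QQ L=\QQ\otimes L$ and extend homomorphisms to $\QQ L$ without changing notation. Root data $\cR=(X,\Phi,\check X,\check\Phi)$ are reduced, as in \cite[7.4]{Spr}. We identify $\check X$ with $\Hom(X,\ZZ)$. A root datum is thus specified by its lattice, its roots, and its coroots viewed as linear forms, and an isomorphism is a lattice isomorphism that matches the roots and the corresponding coroots. We call $\cR$ a \emph{torus} if $\Phi=\emptyset$ and \emph{semisimple} if $\Phi$ spans $\QQ X$.
\end{pa}

\begin{pa}\label{pa:der}
Let $\check\Phi^{\perp}\subseteq X$ be the common kernel of the coroots and let $\QQ\Phi$ be the span of the roots. We need one standard fact \cite[XXI, 1.2]{SGA}:
\begin{equation}\label{eq:dec}
\QQ X=\QQ\Phi\oplus\QQ\check\Phi^{\perp}.
\end{equation}
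The \emph{derived datum} $\cR_{\der}$ is the semisimple root datum on $X/\check\Phi^{\perp}$ with the induced roots and coroots. The \emph{radical} is the torus with lattice $X/(X\cap\QQ\Phi)$; by \eqref{eq:dec} it has the same rank as $\check\Phi^{\perp}$. We write $K(\cR)$ for the image of $X\cap\QQ\Phi$ in $X/\check\Phi^{\perp}$.
\end{pa}

\begin{pa}\label{pa:Ru}
Now let $\cR$ be semisimple and let $N$ be a lattice. For a homomorphism $u\colon X\to\QQ N$ with $u(\Phi)\subseteq N$ we define $\cR[u]$ to have
\[
\text{lattice } X\oplus N,\qquad \text{roots } (\alpha,u\alpha),\qquad \text{coroots } (\check\alpha,0)\qquad(\alpha\in\Phi).
\]
The new roots and coroots depend linearly and injectively on the old ones and pair in the same way, so $\cR[u]$ is a root datum. The common kernel of its coroots is $N$, so its derived datum is $\cR$. Let $\bar u\colon X\to\QQ N/N$ be the reduction of $u$. The roots of $\cR[u]$ span the graph of $u$, and $(x,ux)$ lies in $X\oplus N$ exactly when $x\in\Ker(\bar u)$. Hence
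\[
K(\cR[u])=\Ker(\bar u).
\]
\end{pa}

\begin{prop}\label{prop:normal}
Let $\cR$ and $N$ be as in \textup{\ref{pa:Ru}}.
\begin{enumerate}
\item If the radical of a root datum $\cR'$ has rank $\rk(N)$, then any isomorphism $\cR'_{\der}\to\cR$ is induced by an isomorphism $\cR'\to\cR[u]$ for some $u$.
\item We have $\cR[u]\cong\cR[v]$ if and only if $\bar v\gamma=g\bar u$ for some $\gamma\in\Aut(\cR)$ and $g\in\GL(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a). The given isomorphism provides a surjection from the lattice of $\cR'$ onto $X$, with kernel isomorphic to $N$. It splits because $X$ is free, so we may take that lattice to be $X\oplus N$, with coroots $(\check\alpha,0)$. By \eqref{eq:dec} the span of the roots is a complement to $\QQ N$. It is therefore the graph of a linear map $u$, and $\cR'=\cR[u]$.

(b). An isomorphism preserves the common kernel $N$ of the coroots, so it has the form
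\[
(x,y)\mapsto(\gamma x,\,cx+gy),\qquad \gamma\in\GL(X),\quad g\in\GL(N),\quad c\in\Hom(X,N).
\]
Such a map is an isomorphism $\cR[u]\to\cR[v]$ exactly when $\gamma\in\Aut(\cR)$ and $c\alpha+gu\alpha=v\gamma\alpha$ for all $\alpha\in\Phi$. As $\Phi$ spans $\QQ X$, the last condition says that $c=v\gamma-gu$. So a suitable $c$ exists if and only if $v\gamma-gu$ maps $X$ into $N$.
\end{proof}

\begin{rem}
Since $X$ is free, every homomorphism $X/\ZZ\Phi\to\QQ N/N$ is of the form $\bar u$. The proposition thus already answers Problem~\ref{prob}: the classes correspond to the orbits of $\Aut(\cR)\times\GL_n(\ZZ)$ on $\Hom(X/\ZZ\Phi,\QQ/\ZZ)^n$, where $n=\rk(N)$.
\end{rem}

\section{Classification of Root Data}\label{sec:class}

\begin{assumption}
In this section $\cR=(X,\Phi,\check X,\check\Phi)$ is semisimple, $K\subseteq X$ is a submodule containing $\Phi$, and $A=X/K$. Moreover $\cT$ is a torus with lattice $T$, and $h\colon X\to A$ and $f\colon T\to A$ are surjective homomorphisms with $\Ker(h)=K$.
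\end{assumption}

\begin{pa}
We recall the notation needed for Taylor's statement. The set $\mathscr{R}[\cR,\cT,K]$ consists of the isomorphism classes of root data $\cR'$ whose radical is isomorphic to $\cT$ and for which some isomorphism $\cR'_{\der}\to\cR$ maps $K(\cR')$ onto $K$. Every root datum lies in such a set, because in the notation of \ref{pa:der} the lattice of the radical maps onto $(X/\check\Phi^{\perp})/K(\cR)$.

Let $\Aut_{(\cR,h)}(A)$ be the group of automorphisms of $A$ induced, through $h$, by automorphisms of $\cR$ that preserve $\Ker(h)$. Define $\Aut_{(\cT,f)}(A)$ in the same way. For $\psi\in\Aut(A)$, the \emph{central product} $\cC_\psi=\cR\oplus_{(A,h,\psi\circ f)}\cT$ has lattice
\[
\{(x,t)\in X\oplus T\mid h(x)=\psi f(t)\},
\]
roots $(\alpha,0)$, and coroots $(x,t)\mapsto\langle x,\check\alpha\rangle$.
\end{pa}

\begin{thm}[Taylor]\label{thm:main}
The assignment $\psi\mapsto\cC_\psi$ induces a bijection
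\[
\Aut_{(\cR,h)}(A)\backslash\Aut(A)/\Aut_{(\cT,f)}(A)\longrightarrow\mathscr{R}[\cR,\cT,K].
\]
\end{thm}

\begin{proof}
Take $N=\Ker(f)$. As $A$ is finite we have $N\subseteq T\subseteq\QQ N$, and $f$ identifies $A$ with the subgroup $T/N$ of $\QQ N/N$. The homomorphisms $X\to\QQ N/N$ with kernel $K$ and image $A$ are then exactly the maps $\psi^{-1}h$ with $\psi\in\Aut(A)$. Lift $\psi^{-1}h$ to a homomorphism $u_\psi\colon X\to T$. The map
\[
(x,t)\mapsto(x,\,u_\psi x-t)
\]
is an isomorphism $\cC_\psi\to\cR[u_\psi]$, so $\cC_\psi\in\mathscr{R}[\cR,\cT,K]$ by \ref{pa:Ru}.

By Proposition~\ref{prop:normal}(a), any class in $\mathscr{R}[\cR,\cT,K]$ contains some $\cR[u]$ with $\Ker(\bar u)=K$. The image of $\bar u$ is $T'/N$ for a lattice $T'$, and $T'/N\cong T/N$. By the elementary divisor theorem there are bases $(t_i')$ of $T'$ and $(t_i)$ of $T$, and a single sequence of integers $(d_i)$, such that $(d_it_i')$ and $(d_it_i)$ are both bases of $N$. So $t_i'\mapsto t_i$ defines an element $g\in\GL(N)$ with $gT'=T$. Now $g\bar u$ has kernel $K$ and image $A$, so it is some $\psi^{-1}h$, and $\cR[u]\cong\cC_\psi$ by Proposition~\ref{prop:normal}(b).

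Again by Proposition~\ref{prop:normal}(b), we have $\cC_\psi\cong\cC_\chi$ if and only if
\[
\chi^{-1}h\gamma=g\psi^{-1}h
\]
for some $\gamma\in\Aut(\cR)$ and $g\in\GL(N)$. Comparing kernels and images, this equation forces $\gamma K=K$ and $gT=T$. The automorphisms $\bar\gamma$ and $\bar g$ of $A$ induced by such $\gamma$ and $g$ are precisely the elements of $\Aut_{(\cR,h)}(A)$ and $\Aut_{(\cT,f)}(A)$, and the equation reads $\chi=\bar\gamma\psi\bar g^{-1}$.
\end{proof}

\begin{pa}\label{pa:det}
It remains to count. If $A=\{0\}$ there is one class. Otherwise write $A=\ZZ e_1\oplus\cdots\oplus\ZZ e_s$, where $e_i$ has order $d_i$ and $1<d_s\mid\cdots\mid d_1$. Put $d=d_s$ and $n=\rk(T)\geqslant s$. The quotient $A/dA$ is free over $\ZZ/d\ZZ$ on the images of the $e_i$. So each automorphism of $A$, and each generating $s$-tuple of $A$, has a determinant in $(\ZZ/d\ZZ)^{\times}$. Rescaling $e_s$ shows that $\det\colon\Aut(A)\to(\ZZ/d\ZZ)^{\times}$ is surjective. Call two $n$-tuples in $A$ \emph{equivalent} if they lie in the same $\GL_n(\ZZ)$-orbit.
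\end{pa}

\begin{lem}[see \cite{DG,MW}]\label{lem:nielsen}
If $n>s$ then all generating $n$-tuples of $A$ are equivalent. If $n=s$ then two are equivalent if and only if their determinants agree up to sign.
\end{lem}

\begin{proof}
We show by induction on $s\geqslant0$ that a generating tuple $(a_1,\dots,a_n)$ is equivalent to $(e_1,\dots,e_s,0,\dots,0)$ if $n>s$, and to some $(e_1,\dots,e_{s-1},ke_s)$ if $n=s$. This suffices, since $\GL_n(\ZZ)$ changes determinants only by a sign and can replace $k$ by $-k$.

The cases $s=0$ and $n=1$ are clear. Otherwise, Euclid's algorithm brings the $e_1$-coordinates of the $a_i$ to $(k,0,\dots,0)$, where $k$ is a unit modulo $d_1$. Elementary operations take this to $(k,1,0,\dots,0)$ and then to $(1,0,\dots,0)$. As $d_1a_1=0$, the elements $a_2,\dots,a_n$ now generate $\ZZ e_2\oplus\cdots\oplus\ZZ e_s$. Subtract a combination of them from $a_1$ to obtain $a_1=e_1$, and apply induction to $(a_2,\dots,a_n)$.
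\end{proof}

\begin{cor}\label{cor:count}
If $n>s$ then $\mathscr{R}[\cR,\cT,K]$ has one element. If $n=s$ then $\cC_\psi\mapsto\det\psi$ defines a bijection
\[
\mathscr{R}[\cR,\cT,K]\longrightarrow(\ZZ/d\ZZ)^{\times}\big/\bigl\langle-1,\ \det\Aut_{(\cR,h)}(A)\bigr\rangle.
\]
\end{cor}

\begin{proof}
Let $(t_i)$ be a basis of $T$. Then $\psi\in\Aut_{(\cT,f)}(A)$ if and only if the tuples $(\psi f(t_i))$ and $(f(t_i))$ are equivalent. By Lemma~\ref{lem:nielsen} this group is $\Aut(A)$ if $n>s$ and $\det^{-1}\{\pm1\}$ if $n=s$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{exmp}
Let $\cR$ be the root datum of $\SL_m$ with $m\geqslant3$, and take $K=\ZZ\Phi$. Then $\Aut(\cR)$ acts on $A\cong\ZZ/m\ZZ$ by $\pm1$. So there are $\varphi(m)/2$ classes when $n=1$, where $\varphi$ is Euler's function, and one class when $n\geqslant2$.
\end{exmp}

\section{Semidirect Products}\label{sec:semi}

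\begin{assumption}
From now on $\bG$ is a connected reductive group with maximal torus $\bT$, character lattice $X=X(\bT)$, and roots $\Phi$. If $\bG$ comes with a Steinberg endomorphism $F$ then $\bT$ is chosen to be $F$-stable.
\end{assumption}

\begin{pa}
We use freely that $\bG=\bG_{\der}Z^{\circ}(\bG)$, that $C_{\bG}(\bT)=\bT$, and that $\Lie(\bG)^{\bT}=\Lie(\bT)$. The scheme-theoretic centre of $\bG$ is diagonalisable with character group $X/\ZZ\Phi$. Whether it is connected, or smooth, therefore depends only on the torsion subgroup of $X/\ZZ\Phi$, and it is both exactly when this subgroup is trivial.
\end{pa}

\begin{lem}\label{lem:form}
Let a torus $\bS$ act on $\bG$, each element acting as conjugation by an element of $\bT$. Then $\bH=\bG\rtimes\bS$ is connected reductive with maximal torus $\bT\times\bS$. It has the same derived subgroup and the same root subgroups as $\bG$.
\end{lem}

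\begin{proof}
The unipotent radical of $\bH$ has trivial image in $\bS$, so it is a connected normal unipotent subgroup of $\bG$ and hence trivial. The torus $\bT\times\bS$ is self-centralising, so it is maximal. It maps onto $\bH/\bG_{\der}$, which is therefore abelian. Finally, $\bS$ normalises each root subgroup of $\bG$, and these account for all of $\dim\bH-\dim(\bT\times\bS)$.
\end{proof}

\begin{lem}[cf.\ {\cite[Theorem~1]{Pop}}]\label{lem:split}
Let $\bG\leqslant\bH$ be a derived embedding. Then $\bT Z^{\circ}(\bH)=\bT\times\bS$ for some torus $\bS$, and $\bH=\bG\rtimes\bS$ as algebraic groups.
\end{lem}

\begin{proof}
A subtorus of a torus is a direct factor \cite[8.5]{Bor}, which gives $\bS$. The subgroup $\bG$ contains $\bH_{\der}$, so it is normal and $\bG\bS\supseteq\bG Z^{\circ}(\bH)=\bH$. As $\bS$ centralises $\bT$ we have
\[
\bG\cap\bS=\bT\cap\bS=\{1\},\qquad\Lie(\bG)\cap\Lie(\bS)=\Lie(\bT)\cap\Lie(\bS)=\{0\}.
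\]
Thus multiplication $\bG\rtimes\bS\to\bH$ is a bijective homomorphism with bijective differential, and so an isomorphism.
\end{proof}

\subsection*{Frobenius Endomorphisms}

\begin{pa}\label{pa:frob}
Let $V$ be an affine variety over $\KK=\overline{\mathbb{F}}_p$ and let $q>1$ be a power of $p$. A morphism $F\colon V\to V$ is a \emph{$q$-Frobenius} if, for every $a\in\KK[V]$,
\begin{enumerate}[label=(\roman*)]
\item $F^*a$ is a $q$th power in $\KK[V]$, and
\item $(F^*)^ma=a^{q^m}$ for some $m\geqslant1$.
\end{enumerate}
This is the usual definition \cite[4.1.1]{Gec}: under $a\mapsto(F^*a)^{1/q}$ every element is periodic, so this map is bijective. The conditions pass to closed stable subvarieties, to products with a common $q$, and to powers $F^k$ with $q^k$ in place of $q$.

We also recall that a Steinberg endomorphism $F$ of $\bG$ is bijective and that $F^*$ sends each root to a $p$-power multiple of a root. If $F$ is a $q$-Frobenius then $F^*\Phi=q\Phi$. See \cite[\S1.4]{GM}.
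\end{pa}

\begin{lem}\label{lem:frob}
Let $\mu\colon V\to W$ be a morphism of irreducible affine varieties with $\mu F_V=F_W\mu$, where $F_V$ is a $q$-Frobenius and $F_W\colon W\to W$ is a morphism.
\begin{enumerate}
\item If $\mu$ has a section then $F_W$ is a $q$-Frobenius.
\item If $\mu$ is not constant and $F_W$ is a $q'$-Frobenius then $q'=q$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\nu$ is a section then $(F_W^*)^m=\nu^*(F_V^*)^m\mu^*$ for all $m\geqslant0$, so (i) and (ii) carry over. For (b), choose a non-constant function $a\in\mu^*\KK[W]$. For suitable $m$ both $a^{q^m}$ and $a^{q'^m}$ equal $(F_V^*)^ma$, whence $q=q'$.
\end{proof}

\subsection*{Smooth Regular Embeddings}

\begin{pa}\label{pa:Tad}
Let $\bT_{\ad}$ be the torus with character lattice $\ZZ\Phi$, and let $\bT\to\bT_{\ad}$ be the surjection dual to $\ZZ\Phi\subseteq X$. The algebra $\KK[\bG]$ embeds in the algebra of functions on the big cell, so its weights under conjugation by $\bT$ lie in $\ZZ\Phi$. Conjugation therefore factors through an algebraic action of $\bT_{\ad}$ on $\bG$.
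\end{pa}

\begin{prop}\label{prop:embed}
The inclusion $\bG\to\bG\rtimes\bT_{\ad}$ is a smooth regular embedding.
\end{prop}

\begin{proof}
It is a derived embedding by Lemma~\ref{lem:form}. The roots of $\bG\rtimes\bT_{\ad}$ are the pairs $(\alpha,\alpha)\in X\oplus\ZZ\Phi$. The map $(x,y)\mapsto x-y$ identifies the quotient by their span with $X$, which has no torsion.

If $F$ is given then $F^*$ preserves $\ZZ\Phi$, so $F$ induces an endomorphism $F_{\ad}$ of $\bT_{\ad}$. The map $F\times F_{\ad}$ is an endomorphism of $\bG\rtimes\bT_{\ad}$ because $F(tgt^{-1})=F(t)F(g)F(t)^{-1}$. Suppose $F^k$ is a $q$-Frobenius. Then $F_{\ad}^k$ satisfies (i) because $(F^*)^k\ZZ\Phi=q\ZZ\Phi$, and (ii) because $\KK[\bT_{\ad}]\subseteq\KK[\bT]$. Hence $(F\times F_{\ad})^k$ is a $q$-Frobenius too.
\end{proof}

\section{Asai's Reduction Techniques}\label{sec:asai}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
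Regard the $\sigma_i$ as inclusions. Using Lemma~\ref{lem:split}, write
\[
\bG_i=\bG\rtimes\bS_i,\qquad\bT_i:=\bT Z^{\circ}(\bG_i)=\bT\times\bS_i.
\]
Each element of $\bS_i$ acts on $\bG$ as conjugation by an element of $\bT$. The two actions therefore commute, and we can form
\[
\bH=\bG\rtimes(\bS_1\times\bS_2).
\]
This contains $\bG_1$ and $\bG_2$ as closed subgroups meeting in $\bG$, and both inclusions are derived embeddings by Lemma~\ref{lem:form}. We obtain the $\sigma_i'$ by composing them with the embedding of $\bH$ given by Proposition~\ref{prop:embed}.

Now suppose $F$ is present, and let $F_i$ be its given extension to $\bG_i$. We need only extend $F_1$ and $F_2$ to $\bH$ before applying Proposition~\ref{prop:embed}. Define
\[
F_{\bH}(gs_1s_2)=F(g)F_1(s_1)F_2(s_2)\qquad(g\in\bG,\ s_i\in\bS_i).
\]
This is a homomorphism on $\bS_1\times\bS_2$, because each $F_i(\bS_i)\subseteq\bT_i$ lies in the commutative group $\bT\times\bS_1\times\bS_2$. It respects the action of each $\bS_i$ on $\bG$, because it restricts to $F_i$ on $\bG_i$. So $F_{\bH}$ is an endomorphism of $\bH$.

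Choose $k$ such that $F_1^k$ and $F_2^k$ are Frobenius endomorphisms, with $k=1$ in the Frobenius case. They agree on $\bG\neq\{1\}$, so they have the same $q$ by Lemma~\ref{lem:frob}(b). The multiplication map $\bG_1\times\bG_2\to\bH$ intertwines $F_1\times F_2$ with $F_{\bH}$ and has the section $gs_1s_2\mapsto(gs_1,s_2)$. Thus $F_{\bH}^k$ is a $q$-Frobenius by Lemma~\ref{lem:frob}(a).
\end{proof}

\begin{rem}\label{rem:trivial}
If $\bG=\{1\}$ then the same proof works provided $F_1^k$ and $F_2^k$ are Frobenius endomorphisms for the same $q$, for some $k$ (with $k=1$ in the Frobenius case). By Lemma~\ref{lem:frob}(b) this condition is also necessary. It fails for $\bG_1=\bG_2=\mathbb{G}_m$ with $F_1(x)=x^p$ and $F_2(x)=x^{p^2}$.
\end{rem}

\begin{pa}
For the second reduction we use the classical simply connected covering $\rho\colon\bG_{\simc}\to\bG_{\der}$. It is a central isogeny, and $\bT_{\simc}=\rho^{-1}(\bT)$ is a maximal torus with roots $\rho^*\alpha$ for $\alpha\in\Phi$. Any Steinberg, resp.\ Frobenius, endomorphism $F$ of $\bG$ lifts to such an endomorphism $F_{\simc}$ of $\bG_{\simc}$. See \cite[9.16]{Ste} and \cite[\S1.5]{GM}.
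\end{pa}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The map $\rho^*$ identifies the two root lattices, so $\bT$ acts on $\bG_{\simc}$ through $\bT_{\ad}$ by \ref{pa:Tad}. Explicitly, any $t\in\bT$ can be written as $\rho(t')z$ with $t'\in\bT_{\simc}$ and $z\in Z^{\circ}(\bG)$, and $t$ acts as conjugation by $t'$. It follows that
\[
\pi\colon\widetilde{\bG}:=\bG_{\simc}\rtimes\bT\to\bG,\qquad(g,t)\mapsto\rho(g)t,
\]
is a surjective homomorphism. By Lemma~\ref{lem:form}, $\widetilde{\bG}$ is connected reductive with derived subgroup $\bG_{\simc}$, and $\pi$ is an isomorphism on root subgroups because $\rho$ is. The roots of $\widetilde{\bG}$ are the pairs $(\rho^*\alpha,\alpha)\in X(\bT_{\simc})\oplus X$. The kernel of $\pi$ is the torus $\{(t',\rho(t')^{-1})\mid t'\in\bT_{\simc}\}$, which is central because every root is trivial on it.

The automorphism $(y,x)\mapsto(y-\rho^*x,x)$ identifies the quotient of $X(\bT_{\simc})\oplus X$ by the span of the roots with $X(\bT_{\simc})\oplus X/\ZZ\Phi$. This has the same torsion as $X/\ZZ\Phi$, which gives the condition on the centre.

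Finally, if $F$ is given then $F(t)=\rho(F_{\simc}(t'))F(z)$ with $F(z)\in Z^{\circ}(\bG)$. Hence $\widetilde F=F_{\simc}\times F|_{\bT}$ is an endomorphism of $\widetilde{\bG}$, and $\pi\widetilde F=F\pi$. Choose $k$ such that $F^k$ and $F_{\simc}^k$ are Frobenius endomorphisms, with $k=1$ in the Frobenius case. Either $\bG_{\simc}$ is trivial or, by Lemma~\ref{lem:frob}(b), they have the same $q$. In both cases $\widetilde F^k$ is a Frobenius endomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cyclic}]
The torus $\bT$ is the product of the maximal tori $\bT_i=\bT\cap\bG_i$, and $F$ permutes these as it permutes the $\bG_i$. The group of Proposition~\ref{prop:embed} is therefore the direct product of the groups $\bG_i'=\bG_i\rtimes(\bT_i)_{\ad}$, and $F'=F\times F_{\ad}$ permutes these in the same way. Take the $\sigma_i$ to be the inclusions. Then $\sigma_1$, with the endomorphism $F'^n$ of $\bG_1'$, is the embedding that Proposition~\ref{prop:embed} attaches to $(\bG_1,F^n)$.
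\end{proof}

\end{document}
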